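\documentclass[reprint,amsmath,amssymb,pra]{revtex4-2}
\usepackage{bm}
\newcommand{\edd}{\varepsilon_{\mathrm{dd}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Nc}{N_{\mathrm{c}}}

\begin{document}

\title{A density functional for dipolar systems beyond the local density approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a density functional for dipolar Bose gases that treats quantum fluctuations beyond the local density approximation (LDA). The extended Gross-Pitaevskii equation and its quantum Monte Carlo based refinement take the correlation energy from the uniform gas. Both therefore miss a contribution of the same order in the gas parameter as the Lee-Huang-Yang term. We obtain its leading part, an anisotropic gradient term, in closed form and with no adjustable parameter. At the stability threshold we also evaluate the correction to the static response at all wavelengths, for modulations along a soft direction. For dysprosium with scattering lengths between 60 and 110 Bohr radii the gradient term is positive and raises the critical atom number for droplet formation, by a few percent at most in a Gaussian estimate. At this order, the low critical numbers found in experiments are thus not a failure of the LDA. The term can be added to any local functional at the cost of one Laplacian per iteration.
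\end{abstract}

\maketitle

\section{Introduction}

Gases of magnetic atoms form self-bound droplets~\cite{Schmitt} and supersolids~\cite{Tanzi,BottcherSS,ChomazSS} (see Ref.~\cite{Review} for a review). In these states the mean-field interactions nearly cancel, and quantum fluctuations prevent the collapse, as first proposed for Bose mixtures~\cite{Petrov}. The standard description is the extended Gross-Pitaevskii equation (eGPE)~\cite{Wachtler,Bisset}, which contains the dipolar Lee-Huang-Yang (LHY) energy~\cite{Schutzhold,Lima}. It makes two approximations. The equation of state is truncated at first order in $\sqrt{\rho a_s^3}$, with $\rho$ the density and $a_s$ the scattering length. This equation of state is then used point by point, in the local density approximation (LDA).

The measured critical atom number $\Nc$ of dysprosium droplets lies systematically below the eGPE prediction~\cite{Bottcher}, and both approximations have been questioned. Bomb\'in, Cikojevi\'c, Mazzanti and Boronat~\cite{Bombin} addressed the first. They replaced the LHY term by a power law fitted to quantum Monte Carlo (QMC) data, and their dysprosium functional (Dy-DF) reproduces the measured $\Nc$. It retains the LDA, as does the self-consistent functional of Ref.~\cite{ZhangYin}. The second approximation has been addressed with infrared cutoffs~\cite{Wachtler,Bisset}. He, Maucher and Zhang~\cite{He} showed that suitable cutoffs also reproduce the data, but the cutoff is chosen and not derived. Fluctuations beyond the LDA have been computed for particular confining geometries~\cite{Edler,Zin}, while current work on three-dimensional systems still relies on the LDA~\cite{Cook,Kwak}.

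For a contact interaction, the leading correction to the LDA was derived by Braaten and Nieto~\cite{BN} and by Andersen and Braaten~\cite{AB}. To our knowledge, its dipolar counterpart has not been obtained. It does not follow by averaging the contact result over angles, because the gradients also act on the direction dependence of the interaction. In this work we derive it, and find that the additional terms reverse its sign in the range relevant to dysprosium. The resulting functional is complete at LHY order through second order in the gradients, which no choice of local term can achieve. We also go beyond the gradient expansion and obtain the correlation kernel at all wavelengths at the threshold for droplet formation.

Section~\ref{sec:method} defines the model and the fluctuation energy of an inhomogeneous gas. Section~\ref{sec:response} gives the static response, from which the functional is built in Sec.~\ref{sec:functional}. We apply it to the critical atom number in Sec.~\ref{sec:Nc} and to trapped systems in Sec.~\ref{sec:SS}. Section~\ref{sec:conclusions} discusses the results and their limits. The integrals are worked out in the appendices. All numbers are evaluations of closed formulas.

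\section{Method}
\label{sec:method}

\subsection{The dipolar system}

We consider bosons of mass $M$ at zero temperature and set $\hbar=M=1$. The atoms interact through the usual pseudopotential~\cite{YiYou}, whose Fourier transform is
\begin{equation}
V(\bk)=gU(\hat\bk),\qquad U=1+\edd(3\hat k_z^2-1),
\end{equation}
with $g=4\pi a_s>0$ and $\edd=a_{\rm dd}/a_s$. Most of our derivation uses only that $U=\sum_{ij}U_{ij}\hat k_i\hat k_j$ is a quadratic form. It therefore also covers the non-axial interactions of microwave-dressed molecules~\cite{Baillie}.

We write $\langle\cdots\rangle$ for the average over the directions of $\bk$, $\int_\bk=\int d^3k/(2\pi)^3$, and $\Q_l=\langle U^{l/2}\rangle$. In the axial case an integration by parts in $\hat k_z$ gives
\begin{equation}
(l+1)\Q_l=(1+2\edd)^{l/2}+l(1-\edd)\Q_{l-2}.
\label{eq:rec}
\end{equation}
For $\edd>0$ the recurrence starts from
\begin{equation}
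\mathrm{Re}\,\Q_{-1}=\frac{1}{\sqrt{3\edd}}\ln\frac{\sqrt{3\edd}+\sqrt{1+2\edd}}{\sqrt{|\edd-1|}}.
\label{eq:Qm1}
\end{equation}

\subsection{Local functionals}

With $\phi=\sqrt\rho$, the ground-state energy is the minimum of
\begin{equation}
E[\rho]=T+\int V_{\rm trap}\,\rho+E_{\rm mf}+E_{\rm c}[\rho],
\label{eq:E}
\end{equation}
where $T=\frac12\int|\nabla\phi|^2$ and $E_{\rm mf}=\frac12\iint\rho V\rho$. In the LDA the correlation energy is $E_{\rm c}=\int e(\rho)$. The eGPE uses
\begin{equation}
e_{\rm LHY}=\frac{8}{15\pi^2}(g\rho)^{5/2}\Q_5 ,
\end{equation}
and the Dy-DF uses a fitted power of $\rho$.

\subsection{Fluctuation energy of an inhomogeneous gas}

We work to first order in the loop expansion, the order at which the LHY term arises, and assume for now that $U\ge0$.

The functional is the Legendre transform of the ground-state energy with respect to the external potential. A small correction to this energy is, to first order, also the correction to its Legendre transform. Hence $E_{\rm c}[\rho]$ is the Bogoliubov zero-point energy in the potential whose Gross-Pitaevskii ground state has density $\rho$. In this formulation $\rho$ is the total density, depletion included.

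We write the field as $\phi+(\hat x+i\hat p)/\sqrt2$ and eliminate the potential with the Gross-Pitaevskii equation. The quadratic Hamiltonian is
\begin{gather}
\hat H_2=\tfrac12\hat p\,h\,\hat p+\tfrac12\hat x\,(h+2K)\,\hat x-\tfrac12\mathrm{Tr}(h+K),\label{eq:H2}\\
h=-\frac{\nabla^2}{2}+\frac{\nabla^2\phi}{2\phi},\quad K(\br,\br')=\phi(\br)V(\br-\br')\phi(\br').\nonumber
\end{gather}
Then $E_{\rm c}$ is the ground-state energy of $\hat H_2$ plus the usual counterterm $\frac12\int\rho^2\int_\bk V(\bk)^2/k^2$, which expresses the contact coupling through $a_s$. The long-range mean field has dropped out of Eq.~\eqref{eq:H2}, so the direction dependence of $V$ at $\bk\to0$ causes no ambiguity.

\section{Static response}
\label{sec:response}

Following Hohenberg and Kohn~\cite{HK}, we extract the nonlocal part of $E_{\rm c}$ from a weak modulation $\phi=\sqrt{\rho_0}\,(1+2\eta\cos\bq\cdot\br)$. The correlation energy per volume is $e_{\rm LHY}(\rho_0)+\eta^2\K(\bq)+O(\eta^4)$. For the uniform gas we define
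\begin{gather*}
A_\bk=k^2/2,\quad w_\bk=\rho_0V(\bk),\quad B_\bk=A_\bk+2w_\bk,\\
E_\bk=\sqrt{A_\bk B_\bk},\quad S_\bk=\sqrt{A_\bk/B_\bk}.
\end{gather*}
We drop the index $\bk$ and use a prime for the argument $\bk+\bq$.

In terms of phonon operators, $\hat x_\bk=\sqrt{S/2}\,(b_\bk+b^\dagger_{-\bk})$ and $\hat p_\bk=i(b^\dagger_{-\bk}-b_\bk)/\sqrt{2S}$. Through second order, changes $\delta A$ of $h$ and $\delta B$ of $h+2K$ therefore shift the zero-point energy by
\begin{multline}
\frac14\sum_\bk\Big(\frac{\delta A_{\bk\bk}}{S_\bk}+S_\bk\delta B_{\bk\bk}\Big)\\
-\frac18\sum_{\bk\mathbf l}\frac{\big|\delta B_{\bk\mathbf l}\sqrt{S_\bk S_{\mathbf l}}-\delta A_{\bk\mathbf l}/\sqrt{S_\bk S_{\mathbf l}}\big|^2}{E_\bk+E_{\mathbf l}}.
\end{multline}
For our modulation, the elements between $\bk$ and $\bk+\bq$ are $\delta A=-\eta A_\bq$ and $\delta B=\eta(2w+2w'-A_\bq)$. The diagonal elements are $\delta A=2\eta^2A_\bq$ and $\delta B=2\eta^2(A_\bq+w_{\bk+\bq}+w_{\bk-\bq})$. Including the trace in Eq.~\eqref{eq:H2} we find
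\begin{align}
\K(\bq)={}&\int_\bk\Big[\frac{A_\bq}{2}\Big(S+\frac1S-2\Big)-\frac{R^2}{4(E+E')}\nonumber\\
&\qquad+\frac{S-1}{2}(w_{\bk+\bq}+w_{\bk-\bq})\Big]+\text{const},\label{eq:K}\\
R={}&(2w+2w'-A_\bq)\sqrt{SS'}+A_\bq/\sqrt{SS'}.\nonumber
\end{align}
The constant is the counterterm, which does not depend on $\bq$.

The limit $\K(0)=2\rho_0e'_{\rm LHY}+4\rho_0^2e''_{\rm LHY}$, where the primes are density derivatives, is the LDA value. Since the kinetic energy of the modulation is $\rho_0q^2\eta^2$ per volume, we measure the remainder by
\begin{equation}
\kappa(\bq)=\frac{\K(\bq)-\K(0)}{\rho_0q^2}.
\end{equation}
The static density response $\chi(\bq)$, taken positive, is then given by
\begin{equation}
\chi^{-1}(\bq)=\frac{q^2}{4\rho_0}\,[1+\kappa(\bq)]+V(\bq)+e''_{\rm LHY}(\rho_0).
\label{eq:chi}
\end{equation}
Every local functional has $\kappa\equiv0$, whatever its $e(\rho)$.

\subsection{Long wavelengths}

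In Appendix~\ref{app:grad} we show that, as $q\to0$,
\begin{equation}
\kappa(\bq)\to\frac{16}{\sqrt\pi}\sqrt{\rho_0a_s^3}\,\sum_{ij}\Lambda_{ij}\hat q_i\hat q_j ,
\label{eq:kappa0}
\end{equation}
where
\begin{equation}
\Lambda_{ij}=\tfrac7{18}\Q_3\delta_{ij}+\tfrac56\big\langle(3\hat k_i\hat k_j-\delta_{ij})U^{3/2}\big\rangle-\tfrac58\Q_1U_{ij}.
\label{eq:Lambda}
\end{equation}

For dipoles along $z$ the tensor is diagonal, with entries $\Lambda_\perp,\Lambda_\perp,\Lambda_z$. The average in Eq.~\eqref{eq:Lambda} is traceless, and its $zz$ component is $(\Q_5-\Q_3)/\edd$. By Eq.~\eqref{eq:rec},
\begin{equation*}
2(\Q_5-\Q_3)=(1+\edd)\Q_3+(1+2\edd)(\edd-1)\Q_1 .
\end{equation*}
We thus obtain
\begin{align}
\Lambda_\perp&=\frac{(13\edd-15)\Q_3+15(\edd-1)^2\Q_1}{72\edd},\label{eq:Lperp}\\
\Lambda_z&=\frac{(58\edd+30)\Q_3-15(1+2\edd)(\edd+2)\Q_1}{72\edd}.\label{eq:Lz}
\end{align}
Both tend to $-17/72$ as $\edd\to0$. At $\edd=1$ both equal $-\sqrt3/48$. The gradient correction is then 6.5 times smaller than in the contact gas, although the LHY term is 2.6 times larger.

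\subsection{All wavelengths at the stability threshold}

A small $q^2$ coefficient could hide a large correction at shorter wavelengths. We therefore evaluate Eq.~\eqref{eq:K} for all $q$ at the threshold, where $U\ge0$ has a zero, with $\bq$ along that zero. For $\edd=1$ these are the modulations perpendicular to the dipoles, which dominate the kinetic energy of droplets.

Let $k_t$ and $\varphi$ be cylindrical coordinates around $\bq$. Then $w=m(\varphi)k_t^2/k^2$. For $\edd=1$ one has $m=3g\rho_0\cos^2\varphi$. At the antidipolar threshold $\edd=-1/2$, with $\bq$ along $z$, one has $m=3g\rho_0/2$. Appendix~\ref{app:kernel} shows that
\begin{equation}
\kappa(q)=\frac{1}{\pi\rho_0}\int_0^{2\pi}\frac{d\varphi}{2\pi}\;m^{3/2}f\!\left(\frac{2\sqrt m}{q}\right),
\label{eq:kappaq}
\end{equation}
with a single elementary function,
\begin{align}
f(t)={}&\frac{1}{96v^2}\frac{d^3}{dv^3}\Big[v^4\Big(v-\frac\pi2+\sqrt{1-v^2}\arccos v\Big)\Big]_{v=t/2}\nonumber\\
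&+\frac{17t^2-7}{64t^2}\ln(1+t^2)+\frac{3t^2+1}{32t^2}\ln(1+t)\nonumber\\
&+\frac{\arctan t}{2t}+\frac{t(1+t^2)}{4}\arctan\frac1t\nonumber\\
&-\frac{t^2}{4}-\frac38+\frac{t}{16(1+t)}-\frac{1}{32t}.
\label{eq:f}
\end{align}
For $v>1$, $\sqrt{1-v^2}\arccos v$ stands for $-\sqrt{v^2-1}\,\mathrm{arccosh}\,v$. The limits are
\begin{align}
f&=-\frac1{96}-\frac{\ln t-19/30}{16t^2}+\dots,&&t\to\infty,\label{eq:flarge}\\
f&=\Big(\frac16-\frac{\pi}{32}\Big)t-\frac{9}{32}t^2+\dots,&&t\to0.\label{eq:fsmall}
\end{align}

For $\edd=1$, the first term of Eq.~\eqref{eq:flarge} gives $\kappa=-\sqrt{\rho_0a_s^3/(3\pi)}$. This agrees with Eqs.~\eqref{eq:kappa0} and \eqref{eq:Lperp}, which are derived by a different route. The second term is a $q^4\ln q$ contribution to $\K$, so the gradient expansion stops being local at fourth order, as it does in the contact gas~\cite{BN}. At short wavelengths $\kappa$ changes sign and decays as $1/q$.

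The function $f$ is continuous and has finite limits, so it is bounded. For $\edd=1$ and every $q$,
\begin{equation}
|\kappa(q)|\le32\sqrt{3/\pi}\,\sqrt{\rho_0a_s^3}\;\sup_t|f(t)| .
\end{equation}
The largest modulus in Table~\ref{tab:f} is $0.015$, for which the right side is $0.47\sqrt{\rho_0a_s^3}$. The long-wavelength value in the contact gas is $|\kappa|=2.13\sqrt{\rho_0a_s^3}$. The cancellation found at small $q$ thus persists at shorter wavelengths.

\begin{table}[t]
\caption{Values of the function $f$ of Eq.~\eqref{eq:f}.}
\label{tab:f}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$t$&0.2&0.5&1&2&4&$\infty$\\\hline
$100f$&0.53&$-0.06$&$-1.04$&$-1.48$&$-1.36$&$-1.04$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Dipolar density functional}
\label{sec:functional}

We now let $\rho$ vary slowly, with arbitrary amplitude, on a scale $L$. Modes with $k\gg1/L$ contribute to $E_{\rm c}$ a series in local derivatives of $\rho$. Phonons with $k\sim1/L$ have energy $\propto1/L$ and density $\propto1/L^3$, so they first matter at fourth order. Inversion symmetry excludes a first-order term.

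After an integration by parts, the most general second-order term is $\int\sum_{ij}Z_{ij}(\rho)\,\partial_i\phi\,\partial_j\phi$. Weak modulations around each value of $\rho$ determine $Z_{ij}(\rho)$ through Eq.~\eqref{eq:kappa0}. Restoring units, our main result is
\begin{align}
E_{\rm c}[\rho]={}&\int e(\rho)\,d\br+E_\nabla[\rho],\label{eq:main}\\
E_\nabla={}&\frac{8\hbar^2}{\sqrt\pi M}\int\!\sqrt{\rho a_s^3}\,\Big[\Lambda_\perp|\nabla_\perp\phi|^2+\Lambda_z(\partial_z\phi)^2\Big]d\br .\nonumber
\end{align}
With $e=e_{\rm LHY}$, this is the full one-loop functional through second order in the gradients. The term $E_\nabla$ vanishes in the uniform gas. It can therefore be combined without double counting with a local term taken from QMC, such as that of Ref.~\cite{Bombin}.

In the eGPE, $E_\nabla$ adds the real potential
\begin{equation}
\frac{\delta E_\nabla}{\delta\rho}=-\frac{16\hbar^2a_s^{3/2}}{3\sqrt\pi M}\,\rho^{-1/4}\big(\Lambda_\perp\nabla_\perp^2+\Lambda_z\partial_z^2\big)\rho^{3/4}.
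\label{eq:pot}
\end{equation}
Its evaluation costs no more than the dipolar convolution already present. For $\edd=0$, Eq.~\eqref{eq:pot} multiplied by $\phi$ becomes
\begin{equation*}
\frac{17\hbar^2a_s^{3/2}}{18\sqrt\pi M}\big[2\phi\nabla^2\phi+(\nabla\phi)^2\big],
\end{equation*}
the known contact-gas correction~\cite{BN,AB}.

For $\edd>1$, $U$ is negative in a range of directions and the $\Q_l$ are complex. The angular integrals of Appendix~\ref{app:grad} still converge, and we keep their real part, as is customary for $\Q_5$. This is a prescription, and we assess it by power counting in $\delta=\edd-1$.

The unstable range has angular width $\sim\delta^{1/2}$, so $\mathrm{Im}\,\Q_l\sim\delta^{(l+1)/2}$. Hence $\mathrm{Im}\,\Lambda_\perp\sim\delta^2$ and $\mathrm{Im}\,\Lambda_z\sim\delta$. A critical droplet has $q_\perp^2/g\rho\sim\delta$ and $q_z^2/g\rho\sim\delta^2$, up to logarithms (Appendix~\ref{app:Nc}). Relative to the LHY energy, the term we keep is then of order $\delta$. The part we discard is of order $\delta^3$, like the imaginary part already discarded in the eGPE.

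The sign of $E_\nabla$ can be established analytically. For $\edd>1$ the real parts are
\begin{equation*}
\Q_l=\int_0^{1+2\edd}\frac{U^{l/2}\,dU}{2\sqrt{3\edd(U+\delta)}}>0 .
\end{equation*}
Equation~\eqref{eq:Lperp} then gives $\Lambda_\perp>0$ for $\edd\ge15/13$. The ratio $\Q_3/\Q_1$ is the mean of $U$ over $[0,1+2\edd]$ with the increasing weight $\sqrt{U/(U+\delta)}$, so it exceeds $(1+2\edd)/2$. Equation~\eqref{eq:Lz} then gives
\begin{equation*}
72\edd\Lambda_z>(14\edd-15)(1+2\edd)\Q_1 .
\end{equation*}
We conclude that
\begin{equation}
\Lambda_\perp>0\ \text{ and }\ \Lambda_z>0\quad\text{for all }\edd\ge15/13 .
\label{eq:sign}
\end{equation}
This includes the whole interval $60\le a_s/a_B\le110$ for which the Dy-DF was built, with $a_B$ the Bohr radius. Values are listed in Table~\ref{tab:L}. The contact-gas coefficient has the wrong sign throughout this interval.

\begin{table}[t]
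\caption{Coefficients of the functional for $^{162}$Dy with $a_{\rm dd}=129\,a_B$, from Eqs.~\eqref{eq:rec}, \eqref{eq:Qm1}, \eqref{eq:Lperp} and \eqref{eq:Lz}. The last column is the right side of Eq.~\eqref{eq:shift}.}
\label{tab:L}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$a_s/a_B$&$\edd$&$\Q_5$&$\Lambda_\perp$&$\Lambda_z$&max.\ shift of $\Nc$\\\hline
60&2.150&8.524&0.301&0.624&3.1\%\\
70&1.843&6.494&0.201&0.474&2.2\%\\
80&1.613&5.193&0.131&0.361&1.4\%\\
90&1.433&4.307&0.080&0.270&0.8\%\\
100&1.290&3.674&0.040&0.191&0.4\%\\
110&1.173&3.207&0.008&0.119&0.1\%
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Critical atom number}
\label{sec:Nc}

We first define $\Nc$ as the threshold above which the energy in free space can be negative. Let $W=E_{\rm mf}+\int e(\rho)$, with an arbitrary local term $e$. Under the dilation $\rho(\br)\to\rho(\br/L)$, $T$ and $E_\nabla$ scale as $L$, while $W$ and $N$ scale as $L^3$. A profile with $W<0$ thus has negative energy exactly when $L^2>(T+E_\nabla)/|W|$. In the manner of Ref.~\cite{Weinstein}, this turns $\Nc$ into a quotient,
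\begin{equation}
\Nc=\inf_{W<0}\;N\left(\frac{T+E_\nabla}{|W|}\right)^{3/2}.
\label{eq:quot}
\end{equation}

Let $\Nc^{\rm LDA}$ be the same infimum without $E_\nabla$, and let $\bar\kappa=E_\nabla/T$ be evaluated on the critical droplet of the local functional. For $\edd\ge15/13$,
\begin{equation}
\Nc^{\rm LDA}\le\Nc\le(1+\bar\kappa)^{3/2}\,\Nc^{\rm LDA}.
\label{eq:bounds}
\end{equation}
The lower bound follows from Eq.~\eqref{eq:sign}. The upper bound follows by using that droplet as a trial profile in Eq.~\eqref{eq:quot}, and it is exact to first order in $\bar\kappa$. These inequalities need no ansatz, and they hold for the Dy-DF as well as for the eGPE.

To estimate $\bar\kappa$ we use the LHY term and a Gaussian profile. Appendix~\ref{app:Nc} gives, for the parameters of Table~\ref{tab:L} and to first order,
\begin{equation}
\frac{\Nc-\Nc^{\rm LDA}}{\Nc^{\rm LDA}}\le\frac{5\sqrt{30}}{144}\,\frac{(\edd-1)(2\Lambda_\perp+\Lambda_z)}{\Q_5}.
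\label{eq:shift}
\end{equation}
The right side ranges from $0.1\%$ to $3.1\%$. Reference~\cite{Bombin} defines $\Nc$ instead by the disappearance of the metastable droplet. At fixed aspect ratio, this criterion multiplies the Gaussian shift by $7/6$.

These results distinguish between the two explanations of the measured $\Nc$. A cutoff at $k_c\sim1/L$ changes the LHY term at first order in $1/L$ and lowers $\Nc$ [see Eq.~(11) of Ref.~\cite{He}]. The actual correction has no first-order term, and its second-order term raises $\Nc$. A cutoff at the inverse healing length changes the energy of the uniform gas, so it amounts to a modified equation of state. At the order considered here, the correction to the LDA is small and moves $\Nc$ away from the data. This supports the assumption of Ref.~\cite{Bombin} that it is the local term that must be changed.

\section{BEC-supersolid transition}
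\label{sec:SS}

In a trap, Eq.~\eqref{eq:sign} implies $0\le E_\nabla\le\kappa_{\max}T$ for every profile with $\rho\le\rho_{\max}$, where
\begin{equation*}
\kappa_{\max}=\frac{16}{\sqrt\pi}\sqrt{\rho_{\max}a_s^3}\,\max(\Lambda_\perp,\Lambda_z).
\end{equation*}
The energy of any such state, modulated or not, lies between its LDA value and the LDA value with $T$ multiplied by $1+\kappa_{\max}$. By the dilation used above, multiplying $T$ by $1+\kappa$ is equivalent to dividing $N$ by $(1+\kappa)^{3/2}$ and multiplying the trap frequencies by $(1+\kappa)^{1/2}$.

The Dy-DF and the eGPE place the transition at $\edd=1.28$ and $1.38$, respectively~\cite{Bombin}. For $a_s$ between $90\,a_B$ and $100\,a_B$, which covers both values, and an illustrative density of $10^{21}\,\mathrm{m}^{-3}$, Table~\ref{tab:L} gives $\kappa_{\max}\simeq2$--$2.5\%$. For gradients perpendicular to the dipoles, the direction of the supersolid modulation, the correction is $0.4$--$0.8\%$.

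We therefore expect the LDA error to be comparable to an error of a few percent in the atom number. Locating the transition itself requires a numerical minimization, which we have not performed.

\section{Discussion and conclusions}
\label{sec:conclusions}

We have derived the leading correction to the LDA for dipolar Bose gases, Eqs.~\eqref{eq:Lambda} and \eqref{eq:main}. It has no adjustable parameter and applies to any dipolar anisotropy. With the LHY term, it gives the static response correctly through order $q^2$ at first order in $\sqrt{\rho a_s^3}$. The eGPE, the Dy-DF and all other local functionals miss this term. At the stability threshold, Eqs.~\eqref{eq:kappaq} and \eqref{eq:f} give the correction at every wavelength along the soft directions. The near cancellation found there explains why the LDA works well even for narrow droplets.

The derivation is a perturbative one within the pseudopotential model, and for $\edd>1$ it uses the same real-part prescription as the eGPE. The improvement over Ref.~\cite{Bombin} concerns the LDA. We do not obtain a better fit to the measured $\Nc$, and we have not computed the higher-order local terms. These are expected to exceed $E_\nabla$ in dysprosium droplets and must still be supplied by QMC or by a two-loop calculation. Time-dependent problems also involve non-adiabatic terms that are not included here.

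Equation~\eqref{eq:chi} can be tested by QMC calculations of the static response at $\edd\le1$, where no prescription is needed. The gradient term should be more important in molecular condensates, because it grows as $\sqrt{\rho a_{\rm dd}^3}$ for strong dipoles.

\appendix

\section{Long-wavelength expansion}
\label{app:grad}

In the $R^2$ term of Eq.~\eqref{eq:K} we shift $\bk\to\bk-\bq/2$. This term is only linearly divergent and $w$ is even, so the shift leaves no surface contribution. With $D=\bq\cdot\nabla_\bk$, to order $q^2$,
\begin{gather*}
R=4wS\big(1+\tfrac18D^2\ln S\big)+\tfrac12SD^2w+A_\bq(S^{-1}-S),\\
E+E'=2E+\tfrac14D^2E .
\end{gather*}
Using $S/E=1/B$ and $1-S^2=2w/B$, the $q^2$ part of the integrand is
\begin{multline}
\frac{q^2}{4}\Big(S+\frac1S-2\Big)-\frac{q^2w^2}{BE}+\Big[\frac{S-1}{2}-\frac{wS}{2B}\Big]D^2w\\
+\frac{w^2S}{4B}\Big[\frac{D^2E}{E}-2D^2\ln S\Big].
\label{eq:I}
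\end{multline}
The last bracket equals
\begin{equation}
-\frac{D^2A}{2A}+\frac{3D^2B}{2B}+\frac{3(DA)^2}{4A^2}+\frac{DA\,DB}{2AB}-\frac{5(DB)^2}{4B^2}.
\label{eq:five}
\end{equation}

Expression~\eqref{eq:I} is integrable at both small and large $k$. The region $k\sim q$, where the expansion fails, contributes only at order $q^4$, because $S$, $A_\bq/S$ and $R^2/(E+E')$ are all of order $q$ there. The remaining piece, $w_{\bk+\bq}+w_{\bk-\bq}-2w$, integrates to a surface term at the cutoff, which its expansion reproduces.

Let $c=\hat\bq\cdot\hat\bk$, and define the angular functions $w_1=kDw/q$ and $w_2=k^2D^2w/q^2$. Then
\begin{align*}
DA&=qkc,&DB&=qkc+2qw_1/k,\\
D^2A&=q^2,&D^2B&=q^2+2q^2w_2/k^2.
\end{align*}
The substitution $A=2wu$ gives $B=2w(1+u)$, $S=\sqrt{u/(1+u)}$ and
\begin{equation*}
\int_\bk(\cdots)=\frac{2}{\pi^2}\Big\langle w^{3/2}\int_0^\infty du\,\sqrt u\,(\cdots)\Big\rangle .
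\end{equation*}
The radial integrals needed are
\begin{gather*}
\int_0^\infty\!\sqrt u\,\Big(S+\frac1S-2\Big)du=\frac23,\quad\int_0^\infty\!\frac{S-1}{\sqrt u}\,du=-2,\\
\int_0^\infty\frac{u^n\,du}{(1+u)^b}=\frac{n!}{(b-1)\cdots(b-n-1)}.
\end{gather*}

We omit the common factor $2q^2/\pi^2$ and the angular average. The first two terms of Eq.~\eqref{eq:I} give $-\frac13w^{3/2}$, and the third gives $-\frac38w^{1/2}w_2$. The five terms of Eq.~\eqref{eq:five} give, in order,
\begin{gather*}
-\tfrac1{16}w^{3/2},\qquad\tfrac18w^{3/2}+\tfrac1{32}w^{1/2}w_2,\qquad\tfrac3{16}c^2w^{3/2},\\
\tfrac1{12}c^2w^{3/2}+\tfrac1{48}cw^{1/2}w_1,\\
-\tfrac16c^2w^{3/2}-\tfrac1{24}cw^{1/2}w_1-\tfrac1{64}w^{-1/2}w_1^2 .
\end{gather*}
Their sum is
\begin{multline}
\K(\bq)-\K(0)\simeq\frac{2q^2}{\pi^2}\Big\langle\frac{5c^2-13}{48}w^{3/2}-\frac{11}{32}w^{1/2}w_2\\
-\frac1{48}cw^{1/2}w_1-\frac1{64}w^{-1/2}w_1^2\Big\rangle .
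\label{eq:ang}
\end{multline}

For a function $F$ homogeneous of degree $n$, the divergence theorem gives $\langle\partial_iF\rangle=(n+2)\langle\hat k_iF\rangle$ on the unit sphere. We apply this to $cw^{3/2}$ and to $Dw^{3/2}$. With $G=\langle w^{3/2}\rangle$ and $Y=\langle(3c^2-1)w^{3/2}\rangle$, the results are
\begin{equation*}
\tfrac32\langle cw^{1/2}w_1\rangle=Y,\quad\tfrac32\langle w^{1/2}w_2\rangle+\tfrac34\langle w^{-1/2}w_1^2\rangle=Y .
\end{equation*}
Since $k^2w$ is a quadratic form, $D^2(k^2w)=2q^2w_\bq$, that is, $w_2=2w_\bq-2w-4cw_1$. Hence
\begin{align*}
\langle w^{1/2}w_2\rangle&=2w_\bq\langle w^{1/2}\rangle-2G-\tfrac83Y,\\
\langle w^{-1/2}w_1^2\rangle&=-4w_\bq\langle w^{1/2}\rangle+4G+\tfrac{20}3Y .
\end{align*}
The average in Eq.~\eqref{eq:ang} becomes $\frac7{18}G+\frac56Y-\frac58w_\bq\langle w^{1/2}\rangle$. With $w=4\pi a_s\rho_0U$, this is Eqs.~\eqref{eq:kappa0} and \eqref{eq:Lambda}.

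If $U$ changes sign, we set $U\to U+i0$. The strongest singularity is $|U|^{-1/2}$, which is integrable, and the angular identities remain valid.

\section{Kernel at the threshold}
\label{app:kernel}

The shift $\bk\to\bk+\bq$ leaves $k_t$ and $\varphi$ unchanged. The kernel is therefore the average over $\varphi$ of the kernel $\K_m$ for constant $m$. By dimensional analysis,
\begin{equation*}
\K_m(q)-\K_m(0)=\frac{q^5}{8\pi}F(t),\qquad t=\frac{2\sqrt m}{q},
\end{equation*}
and Eq.~\eqref{eq:kappaq} holds with $f=F/t^3$.

As $t\to0$, $F=O(t^4)$, because the correlation energy starts at second order in the interaction. As $t\to\infty$, $F=O(t^3)$ by Appendix~\ref{app:grad}. Thus
\begin{equation}
F(t)=\int\frac{ds}{2\pi i}\,t^{2s}\mathcal M(s),\qquad\tfrac32<\mathrm{Re}\,s<2 .
\label{eq:MB}
\end{equation}

We compute $\mathcal M$ term by term by analytic continuation, as is standard for Feynman integrals~\cite{Smirnov}. Pure powers of $t$ do not contribute to the continued transform. They include $\K_m(0)$, the first term of Eq.~\eqref{eq:K}, the ultraviolet subtractions and surface terms, and the power-law or logarithmic divergences of the separate terms below. We write $\doteq$ for equality up to such powers.

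\emph{Reduction of the integrand.} At the threshold $w'A'=wA$, so $E'^2-E^2=A'^2-A^2$. We write $1/(E+E')=(E'-E)/(A'^2-A^2)$ and use the symmetry that exchanges primed and unprimed quantities. With $\Upsilon=2w+2w'-A_\bq$, and principal values understood,
\begin{align*}
\int_\bk\frac{R^2}{E+E'}&\doteq2\int_\bk\frac{\Upsilon^2SA'-2\Upsilon A_\bq E+A_\bq^2B'/S}{A'^2-A^2}\\
&=2\int_\bk\Big[\frac{A_\bq^2}{SA'}+\frac{SX^2}{A'(A'^2-A^2)}\Big],
\end{align*}
where $X=\Upsilon A'-A_\bq B=(2w-A_\bq)(A+A')-2wA_\bq$. The other term left in Eq.~\eqref{eq:K} is $\int_\bk Sw'$.

Next we invert the momentum, $\mathbf p=q\bk/k^2$. Let $P=p^2$, $r^2=|\mathbf p+\hat\bq|^2$ and $y=t^2p_t^2$. Then
\begin{gather*}
A=q^2/2P,\quad A'=Ar^2,\quad2w=yA,\\
S=(1+y)^{-1/2},\quad d^3k=q^3d^3p/P^3,\\
X=A^2[(y-P)(1+r^2)-yP].
\end{gather*}
The square root now depends on $p_t$ alone. Partial fractions in $r^2$ give
\begin{multline}
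\frac{\K_m}{q^5}\doteq\int_{\mathbf p}\frac{1}{\sqrt{1+y}}\Big[\frac{y(1+y)(1-P)^2}{4P^4r^2}\\
-\frac{[2y-(2+y)P]^2}{8P^4(r^2-1)}-\frac{y^2}{8P^2(r^2+1)}\Big].
\label{eq:p}
\end{multline}

\emph{Mellin transform.} The coefficient of $y^s$ in the Mellin representation of $y^n/\sqrt{1+y}$ is $\Gamma(n-s)\Gamma(s-n+\frac12)/\sqrt\pi$. For $n=0,1,2$ it equals $\Gamma(-s)\Gamma(s-\frac32)/\sqrt\pi$ multiplied by $(s-\frac12)(s-\frac32)$, $-s(s-\frac32)$ and $s(s-1)$, respectively.

The factor $p_t^{2s}$ turns the integral into one in $3+2s$ dimensions. One Feynman parameter then gives
\begin{gather*}
\int\frac{d^3p\;p_t^{2s}}{P^j(r^2+\nu)}=\pi^{3/2}\Gamma(s+1)J_\nu(j),\\
J_\nu(j)=\frac{\Gamma(j-s-\frac12)}{\Gamma(j)}\int_0^1\!dx\,\frac{(1-x)^{j-1}}{[x(1-x+\nu)]^{j-s-1/2}}.
\end{gather*}
For $\nu=-1$ we average over $\nu=-1\pm i0$. The three cases needed are
\begin{align*}
J_0(j)&=\frac{(-1)^{j+1}\pi\,\Gamma(s+\frac12)}{\cos\pi s\;\Gamma(j)\Gamma(2s+2-j)},\\
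J_{-1}(j)&=(-1)^{j+1}\sin\pi s\,\frac{\Gamma(j-s-\frac12)\Gamma(2s+2-2j)}{\Gamma(2s+2-j)},\\
J_1(2)&=-\tfrac12\Gamma(\tfrac12-s).
\end{align*}
Equation~\eqref{eq:p} yields
\begin{align*}
\mathcal M=-\frac{\Gamma(s-\frac32)}{8\sin\pi s}\Big\{&s[J_0(4)-2J_0(3)+J_0(2)]\\
&-4s(s-1)J_{-1}(4)\\
&-4s(s-2)J_{-1}(3)\\
&-(s^2-3s+3)J_{-1}(2)\\
&-s(s-1)J_1(2)\Big\}.
\end{align*}
With the reflection and duplication formulas, the contributions of $\nu=0,-1,1$ become
\begin{align*}
\mathcal M_0={}&\frac{\sqrt\pi\,s(s+1)(2s+1)\,\Gamma(1-s)\Gamma(s-\frac32)}{12\cdot4^s\cos\pi s},\\
\mathcal M_{-1}={}&\frac{\pi}{8\cos\pi s}\Big[\frac{7/8}{s-\frac12}-\frac{2}{s-1}+\frac{17/8}{s-\frac32}\\
&\qquad\qquad-\frac1{s-2}+\frac1{s-3}\Big],\\
\mathcal M_1={}&-\frac{\pi}{8\sin2\pi s}\Big[1+\frac{1/4}{s-\frac12}+\frac{3/4}{s-\frac32}\Big].
\end{align*}

\emph{Inversion.} For $t<1$ we close the contour of Eq.~\eqref{eq:MB} to the right, and we continue the result to all $t>0$. With $v=t/2$, the residues sum to
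\begin{gather*}
\frac{\pi}{\cos\pi s}\mapsto\frac{t^5}{1+t^2},\qquad\frac{\pi}{\sin2\pi s}\mapsto-\frac{t^4}{2(1+t)},\\
\frac{\sqrt\pi\,\Gamma(1-s)\Gamma(s-\frac32)}{4^s\cos\pi s}\mapsto4v^2\Big(v-\frac\pi2+\sqrt{1-v^2}\arccos v\Big).
\end{gather*}
The factor $s(s+1)(2s+1)$ acts as $\frac14v\,\partial_v^3v^2$. A factor $1/(s-s_0)$ maps a function $H(t)$ to $2t^{2s_0}\int^tH(u)u^{-2s_0-1}du$. The lower limit is $0$ for $s_0\le3/2$ and $\infty$ for $s_0\ge2$. Therefore
\begin{align*}
F_0={}&\frac{v}{12}\,\partial_v^3\Big[v^4\Big(v-\frac\pi2+\sqrt{1-v^2}\arccos v\Big)\Big],\\
F_{-1}={}&\frac{17t^3-7t}{64}\ln(1+t^2)+\frac{t^2}{2}\arctan t\\
&+\frac{t^4+t^6}{4}\arctan\frac1t-\frac{t^5}{4}-\frac{25t^3}{64},\\
F_1={}&\frac{3t^3+t}{32}\ln(1+t)+\frac{t^4}{16(1+t)}+\frac{t^3}{64}-\frac{t^2}{32}.
\end{align*}
Their sum divided by $t^3$ is Eq.~\eqref{eq:f}.

\emph{Checks.} At large $t$ the three terms of $F/t^3$ tend to $\frac{13}{96}-\frac58\ln t$, $-\frac{43}{192}+\frac{17}{32}\ln t$ and $\frac5{64}+\frac3{32}\ln t$, apart from terms in $1/t$ that cancel. The logarithms also cancel and leave $-1/96$, as Appendix~\ref{app:grad} requires.

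At large $q$, the part of $\K_m$ that is nonanalytic in $m$ comes from the regions where $\bk$ or $\bk+\bq$ is small. Expanding Eq.~\eqref{eq:K} directly in these regions gives
\begin{equation*}
-\frac12\int_\bk\Big[\Big(S+\frac1S-2\Big)(4c^2A-A-E)+4w(1-S)\Big],
\end{equation*}
whose nonanalytic part is $13m^{5/2}/(24\pi)$. Subtracting $\K_m(0)=5m^{5/2}/(3\pi)$ leaves $-9m^{5/2}/(8\pi)$. This is the $t^2$ term of Eq.~\eqref{eq:fsmall}.

\section{Gaussian estimate of the critical atom number}
\label{app:Nc}

We take $\rho=\rho_0\exp(-r_\perp^2/\sigma_r^2-z^2/\sigma_z^2)$ and $x=\sigma_r/\sigma_z$. Then
\begin{gather*}
\frac TN=\frac{2+x^2}{4\sigma_r^2},\qquad\frac{E_{\rm mf}}{N}=-\frac{g\rho_0\Delta}{2^{5/2}},\\
\frac{E_{\rm LHY}}{N}=\Big(\frac25\Big)^{3/2}\frac{64}{15\sqrt\pi}\,g\rho_0\sqrt{\rho_0a_s^3}\,\Q_5,\\
\bar\kappa=\Big(\frac23\Big)^{5/2}\frac{16}{\sqrt\pi}\sqrt{\rho_0a_s^3}\,\bar\Lambda,\qquad\bar\Lambda=\frac{2\Lambda_\perp+x^2\Lambda_z}{2+x^2}.
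\end{gather*}
Here $\Delta=\edd f_{\rm d}(x)-1$, and $f_{\rm d}$ is the usual dipolar shape function~\cite{Bisset}, which decreases from $f_{\rm d}(0)=1$ through $f_{\rm d}(1)=0$. Binding requires $\Delta>0$, so $x<1$ and $\Delta\le\edd-1$.

Minimizing Eq.~\eqref{eq:quot} over $\rho_0$ without $E_\nabla$ gives $E_{\rm LHY}=\frac25|E_{\rm mf}|$, that is,
\begin{equation*}
\sqrt{\rho_0a_s^3}=\frac{15\sqrt{5\pi}}{512}\frac{\Delta}{\Q_5}.
\end{equation*}
The first-order relative shift of $\Nc$ is
\begin{equation*}
\frac32\bar\kappa=\frac{5\sqrt{30}}{48}\frac{\Delta\bar\Lambda}{\Q_5}.
\end{equation*}
In Table~\ref{tab:L}, $\Lambda_z>\Lambda_\perp$. Hence $\bar\Lambda\le(2\Lambda_\perp+\Lambda_z)/3$, and Eq.~\eqref{eq:shift} follows.

At zero energy $T=\frac35|E_{\rm mf}|$, so the mean square wave number of $\phi$ is $2T/N\simeq0.21\,g\rho_0\Delta$. In the range of Table~\ref{tab:L} this is at most $1.2\%$ of $4g\rho_0(1+2\edd)$, the squared wave number of the stiffest modes at the center. This supports the use of the gradient expansion. Since $1-f_{\rm d}\sim x^2\ln(1/x)$ at small $x$, the condition $\Delta>0$ also gives $x^2\lesssim\delta$. These are the scalings used in Sec.~\ref{sec:functional}.

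For the metastability criterion we keep $x$ fixed. Stationarity with respect to the size at fixed $N$ reads
\begin{equation*}
2T\big(1+\tfrac74\bar\kappa\big)=3|E_{\rm mf}|-\tfrac92E_{\rm LHY},
\end{equation*}
with $T/N\propto(\rho_0/N)^{2/3}$. At $\bar\kappa=0$, the smallest $N$ that solves this equation has $E_{\rm LHY}=\frac4{15}|E_{\rm mf}|$. Thus $\sqrt{\rho_0}$ is $2/3$ of its previous value. The relative shift is now $\frac32\cdot\frac74\bar\kappa$, which is $\frac74\cdot\frac23=\frac76$ times the previous one.

\end{document}
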